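\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\gt}[1]{\xrightarrow{#1}}
\newcommand{\wt}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bisimilarity with the empty process]{Bisimilarity on Basic Process
Algebra with the empty process is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{bisimulation equivalence, context-free processes, intermediate
acceptance, weak bisimilarity, decidability}

\begin{abstract}
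Christensen, H\"uttel and Stirling (1992) proved that bisimilarity is
decidable for Basic Process Algebra (BPA). Adding the empty process gives the
Theory of Sequential Processes (TSP), where branching is unbounded and the
finiteness lemma behind their proof fails. Decidability has been known only
for restricted specifications and for a modified composition operator. Here
we prove it for all guarded TSP specifications. We adapt the Prover-Refuter
game of Jan\v{c}ar (2013). His infinite periodic strings are replaced by
recursive variables that describe some of the transitions of a process and
leave the others as a parameter.

The method also shows that weak bisimilarity is decidable for BPA systems in
which every variable has finitely many silent derivatives, in particular for
systems without infinite silent runs. Neither result assumes normedness.
\end{abstract}

\maketitle

\section{Introduction}

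A context-free grammar in Greibach normal form defines a transition system as
well as a language, and the processes obtained in this way form Basic Process
Algebra (BPA). Although language equivalence is undecidable for these
grammars, bisimilarity is decidable. Baeten, Bergstra and Klop~\cite{BBK}
proved this for normed processes, and Christensen, H\"uttel and
Stirling~\cite{CHS} for all of BPA. Burkart, Caucal and Steffen~\cite{BCS}
gave an elementary procedure, Jan\v{c}ar~\cite{Jancar} an explicit
\textsc{2-ExpTime} bound, and Kiefer~\cite{Kiefer} an \textsc{ExpTime} lower
bound.

These results concern grammars without $\eps$-productions. The counterpart of
such a production in process algebra is the empty process, and BPA with
deadlock and the empty process is the Theory of Sequential Processes
(TSP)~\cite{BBR}. A TSP process can be accepting and still able to act. A
sequence of such processes may start acting at any of its members, so
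branching is no longer bounded~\cite{BCT}. Bisimilarity is known to be
decidable under restrictions that exclude this effect~\cite{BCLT,Tilburg}.
Belder, Luttik and Baeten~\cite{BLB} proved decidability for a modified
operator, under which a process cannot be skipped while it can still act. For
the standard operator the question has, to our knowledge, remained open.
S\'enizergues' theorem~\cite{Sen} does not answer it, since it applies to
graphs of bounded out-degree. In the presence of control states,
nondeterministic silent popping even leads to undecidability~\cite{JS}.

Skipping is also an obstacle for weak bisimilarity on BPA.
Hirshfeld~\cite{Hirshfeld} proved decidability for totally normed systems,
where every variable can be erased but none can be erased silently. Silent
erasure has been handled for the finer branching bisimilarity on normed BPA,
by Fu~\cite{Fu} (see also~\cite{CJ}).

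Here we prove that bisimilarity is decidable for TSP. We also prove that weak
bisimilarity is decidable for BPA systems whose variables have finitely many
silent derivatives. This class admits both silent erasure and unnormed
variables, and it is incomparable with Hirshfeld's. We obtain no complexity
bound for either problem.

The plan of the proof comes from~\cite{Jancar}. A Prover keeps a pair of
processes short by decomposing it into smaller pairs, and she can do so
because the solutions $\delta^\omega$ of the equations
$\beta\sim\delta\beta$ have been added to the state space. In TSP such an
equation may fix only some transitions of $\beta$. We therefore add solutions
with a parameter, which we call frames. They resemble Stirling's recursive
constants~\cite{Stirling}, and they record finite information about a suffix,
as Fu's sets of redundant variables do. The compactness argument in
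Lemma~\ref{lem:transfer} goes back to~\cite{CHS}. The new ingredient is
Lemma~\ref{lem:return}: apart from finitely many exceptions, a process cannot
quickly return to the top of a long sequence of skippable variables lying
above it. This makes finitely many frames sufficient.

Section~\ref{sec:prelim} defines the problem and states the main theorem.
Section~\ref{sec:proof} proves it, by introducing the game and showing that
it is sound and complete. Weak bisimilarity is treated in
Section~\ref{sec:weak}, and Section~\ref{sec:remarks} discusses the limits of
the method.

\section{Preliminaries}\label{sec:prelim}

We write $\eps$ for the empty string and $|\gamma|$ for the length of
$\gamma$.

\subsubsection*{Sequential systems}

A \emph{sequential system} is a tuple $\G=(\N,\A,\R,\F)$ of finite sets. It
has \emph{variables} $\N$, \emph{actions} $\A$, \emph{rules} $X\gt{a}\rho$
with $X\in\N$, $a\in\A$ and \emph{right-hand side} $\rho\in\N^*$, and
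\emph{accepting variables} $\F\subseteq\N$. A string is \emph{accepting} if
it belongs to $\F^*$. The transitions between strings are
\[
tX\beta\gt{a}\rho\beta
\qquad\text{for } t\in\F^*,\ (X\gt{a}\rho)\in\R,\ \beta\in\N^*.
\]
Each string has finitely many transitions. A transition with an unspecified
action is called a \emph{step}.

The system represents the TSP specification in which $X$ is the sum of the
terms $a.\rho$ for its rules, with a further summand $1$ if $X\in\F$. Every
finite guarded TSP specification can be put into this normal
form~\cite{BBR,BCT}. One takes its subterms as variables. By guardedness each
has a finite computable set of transitions, and each transition leads to a
product of subterms. BPA is the case $\F=\emptyset$.

\subsubsection*{Bisimilarity problem for TSP}

A relation $P$ \emph{supports} a pair of strings if both or neither are
accepting, and every transition of either string is matched by a transition
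of the other, with the same action, so that the targets are related by $P$.
\emph{Bisimilarity} $\sim$ is the largest relation that supports all its own
pairs. The problem \textsc{TSP-Bisim} asks whether $\alpha\sim\beta$, given
$\G$ and $\alpha,\beta\in\N^*$.

\begin{exa}
Let $X,Y$ be accepting, with rules $X\gt{a}U$, $X\gt{b}\eps$ and
$Y\gt{b}\eps$, where $U$ is not accepting and has no rules. Then $Y^n$ has
$n$ pairwise nonbisimilar successors. Moreover $X\not\sim Y$, but
$X\beta\sim Y\beta$ for each of the pairwise nonbisimilar strings
$\beta=Y^nX$. In BPA, the solutions $\beta$ of such an equation fall into
finitely many classes, and the proofs in~\cite{CHS,BCS,Jancar} depend on this.
\end{exa}

\begin{thm}\label{thm:main}
\textsc{TSP-Bisim} is decidable.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Subsection~\ref{sub:notions} introduces frames and a measure of processes.
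Subsection~\ref{sub:game} describes the game and proves it sound.
Completeness is shown in Subsection~\ref{sub:complete}, using a lemma whose
proof is left to Subsection~\ref{sub:cut}.

\subsection{Auxiliary notions and their properties}\label{sub:notions}

Let $\sim_0$ relate all strings, and let $\sim_{k+1}$ consist of the pairs
supported by $\sim_k$. A string is \emph{normed} if it can reach an accepting
string, and \emph{unnormed} otherwise.

\begin{prop}\label{prop:basic}
The following hold in every sequential system.
\begin{enumerate}[\rm(1)]
\item The relations $\sim_k$ form a decreasing sequence of decidable
equivalences with intersection $\sim$.
\item If $\alpha\sim_k\alpha'$ and $\beta\sim_k\beta'$, then
$\alpha\beta\sim_k\alpha'\beta'$.
\item If $\gamma$ is unnormed, then $\gamma\alpha\sim\gamma\beta$ for all
$\alpha,\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is standard for finitely branching systems. Part (2) follows by
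induction on $k$. A transition of $\alpha\beta$ comes from $\alpha$ or, if
$\alpha$ is accepting, from $\beta$, and it is matched in the corresponding
component. For (3), an unnormed string is not accepting and has only unnormed
successors, so what follows it is never used.
\end{proof}

We write $[s]$ for the bisimilarity class of $s$. A \emph{move} of $s$ is a
pair $(a,[s'])$ with $s\gt{a}s'$, and $\deg(s)$ is the number of moves of
$s$. The class of $s$ is determined by its moves and by whether it is
accepting. Reachability within a given number of steps is always understood
up to $\sim$.

We fix $\G$, with $\R\neq\emptyset$, and the following computable constants.
\begin{itemize}
\item $r$ is the number of rules.
\item $c\ge1$ bounds the lengths of right-hand sides.
\item $M\ge1$ is such that every normed right-hand side reaches an accepting
string within $M$ steps.
\item $h=c(M+1)$, which bounds the lengths of the strings on these paths.
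\end{itemize}
A normed variable is accepting or has a rule with a normed right-hand side.

For $\gamma\in\N^*$, the moves of $\gamma x$ are its \emph{own moves}
$(a,[\delta x])$ with $\gamma\gt{a}\delta$, together with the moves of $x$ if
$\gamma$ is accepting. There are at most $r|\gamma|$ own moves, and
$|\delta|\le|\gamma|+c$ in each.

The next definition has a parameter $K\ge c$, which will be fixed in
Subsection~\ref{sub:complete}.

\begin{defi}
A \emph{frame} is a pair $(B_1,B_2)$ of fresh variables with a set of rules
of the form $B_i\gt{a}\delta B_j$, where $i,j\in\{1,2\}$, $\delta\in\N^*$ and
$|\delta|\le K$. The variable $B_2$ is accepting, and $B_1$ may or may not
be.
\end{defi}

There are finitely many frames up to renaming. We add one copy of each to the
system and call their variables \emph{bottoms}. The symbols $\N$, $r$, $c$,
$M$ and $h$ continue to refer to the original system.

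A \emph{state} is a string $\alpha B$ with $\alpha\in\N^*$ and $B$ a bottom.
Its \emph{length} is $|\alpha B|=|\alpha|$. Let $\one$ be an accepting bottom
without rules, so that $\alpha\sim\alpha\one$. A step from a state either
replaces a prefix by a string of length at most $c$, or uses a rule of a
bottom and leads to a state of length at most $K$.

The \emph{rank} of a state, or of its class, is the least length of a state
in that class. A set of classes is finite if and only if its ranks are
bounded. We have
\begin{equation}\label{eq:rank}
\rk(s')\le\max\{\rk(s),K\}+cL
\quad\text{if $s$ reaches $s'$ within $L$ steps.}
\end{equation}

\begin{prop}\label{prop:finite}
For all $L,m$ there is $n$ such that the following hold for all states
$x,x_1,x_2$.
\begin{enumerate}[\rm(1)]
\item If $\gamma\in\N^*$ reaches an accepting string within $L$ steps and
$\rk(\gamma x)\le m$, then $\rk(x)\le n$.
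\item If every move of $x_1$ and of $x_2$ has the form $(a,[\delta x_j])$ with
$\delta\in\N^*$, $|\delta|\le L$ and $j\in\{1,2\}$, then
$\rk(x_1),\rk(x_2)\le n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The state $\gamma x$ reaches some $tx$ with $t$ accepting.
By~\eqref{eq:rank}, there are finitely many possibilities for $[tx]$. The
moves of $x$ form a subset of the moves of $tx$, which leaves finitely many
possibilities for $[x]$.

(2) For $i=1,2$, record whether $x_i$ is accepting and which triples
$(a,\delta,j)$ with $|\delta|\le L$ give its moves. There are finitely many
records. If $(y_1,y_2)$ also satisfies the assumption and has the same
record, then $x_i\sim_k y_i$ for all $k$, by induction on $k$ and
Prop.~\ref{prop:basic}(2).
\end{proof}

Although branching is unbounded, few classes can be close to each other in
both directions. Put $C(L)=(cL+1)(|\N|+1)^{cL}$.

\begin{prop}\label{prop:cluster}
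Let $W$ be a set of more than $C(L)$ classes of states, each of which reaches
every other within $L$ steps. Then all of them have rank at most $K+2cL$.
\end{prop}

\begin{proof}
Let $s$ be a shortest state in the union of the classes in $W$. If
$|s|\le K+cL$, the claim follows from~\eqref{eq:rank}.

Suppose $|s|>K+cL$. Each class in $W$ contains the end $s'$ of a path of
length at most $L$ from $s$, and $|s'|\ge|s|$. This path cannot use a rule of
a bottom, since that would give $|s'|\le K+cL$. So $s'$ arises from $s$ by
replacing a prefix with a string of length at most $cL$. As $|s'|\ge|s|$, the
prefix also has length at most $cL$. There are at most $C(L)$ such states
$s'$, a contradiction.
\end{proof}

An accepting string $t\in\N^*$ is \emph{irredundant over} $x$ if the states
$t'x$, for the suffixes $t'$ of $t$, are pairwise nonbisimilar. Putting an
accepting variable in front of a state preserves its acceptance and keeps all
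its moves. Any accepting $t$ can therefore be made irredundant over $x$
without changing $[tx]$, by deleting from right to left the variables that
add no move.

Each variable of an irredundant $t$ adds a new move, so
$\deg(tx)\ge\deg(x)+|t|$. At most $r$ of the new moves come from rules with
an unnormed right-hand side, because such a rule gives the same move wherever
it is used.

Put $D(L)=r+L+r\cdot C(M+L+1)$. It is important that \emph{$D(L)$ does not
depend on $K$}.

\begin{lem}\label{lem:return}
For each $L$ there is $n$ with the following property. Suppose that
$\rk(x)>n$, that $t$ is irredundant over $x$, and that $x$ reaches within $L$
steps a state that has all but at most $L$ moves of $tx$. Then $|t|\le D(L)$.
\end{lem}

\begin{proof}
Call the reached state $s$, and suppose $|t|>D(L)$. Consider the moves of $s$
that are not moves of $x$ and that arise in $tx$ from rules with a normed
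right-hand side. There are more than $r\cdot C(M+L+1)$ of them. In particular
the path from $x$ to $s$ is nonempty. At most $r$ actions occur in the rules,
so the targets of these moves form a set $W$ of more than $C(M+L+1)$ classes.

Each class in $W$ contains a state $\rho t'x$, where $\rho$ is a normed
right-hand side and $t'$ is accepting. Within $M$ steps this state reaches
one that has all moves of $x$. From there it reaches $s$ within $L$ steps,
and any class in $W$ in one more step. Prop.~\ref{prop:cluster} now bounds
$\rk(\rho t'x)$, and Prop.~\ref{prop:finite}(1) bounds $\rk(x)$. We take this
bound as $n$.
\end{proof}

\subsection{A Prover-Refuter game for \textsc{TSP-Bisim}}\label{sub:game}

We first describe how a pair of states is shown to behave like a frame.

\begin{defi}
Let $(B_1,B_2)$ be a frame and let $x_1,x_2$ be states, where $x_1$ is
accepting if and only if both $B_1$ and $x_2$ are. A finite set $P$ of pairs
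of states is a \emph{certificate} for them if there is a set $Z$ of pairs
$(a,s)$ with $x_2\gt{a}s$ such that the following holds for $i=1,2$. Let
$\Lambda_i$ consist of the pairs $(a,\delta x_j)$ for the rules
$B_i\gt{a}\delta B_j$, together with $Z$ if $B_i$ is accepting. Then
\begin{itemize}
\item for each $x_i\gt{a}s$ there is $(a,s')\in\Lambda_i$ with $(s,s')\in P$;
\item for each $(a,s')\in\Lambda_i$ there is $x_i\gt{a}s$ with $(s,s')\in P$.
\end{itemize}
\end{defi}

The \emph{weight} of a pair of states $(\alpha,\beta)$ is
$2^{|\alpha|}+2^{|\beta|}$. A pair whose states are both shorter than
$\max\{|\alpha|,|\beta|\}$ has smaller weight than $(\alpha,\beta)$.

\begin{defi}\label{def:decomp}
A \emph{decomposition} of $(\alpha,\beta)$ is a set of pairs of states, all
of smaller weight, that has one of the following forms, possibly after
swapping $\alpha$ and $\beta$.
\begin{enumerate}[\rm(i)]
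\item $\{(\gamma U\one,\beta)\}$, where $\alpha=\gamma Ux$ and $U\in\N$ is
unnormed.
\item $\{(x,x'),(\gamma x',\beta)\}$, where $\alpha=\gamma x$.
\item $\{(\gamma_1B_1,\gamma_2B_2)\}\cup P$, where $\alpha=\gamma_1x_1$,
$\beta=\gamma_2x_2$, and $P$ is a certificate for the frame $(B_1,B_2)$ and
the states $x_1,x_2$.
\end{enumerate}
It is \emph{bisimilar} if all its pairs are.
\end{defi}

A pair has finitely many decompositions, and they can be computed.

\begin{prop}\label{prop:sound}
If a decomposition of $(\alpha,\beta)$ is contained in $\sim_k$, then
$\alpha\sim_k\beta$.
\end{prop}

\begin{proof}
Forms (i) and (ii) are covered by Prop.~\ref{prop:basic}. For (iii), add an
auxiliary variable $V$ that has the rules $V\gt{a}s$ for $(a,s)\in Z$ and is
accepting if and only if $x_2$ is. We show by induction on $l\le k$ that
$x_i\sim_l B_iV$ for $i=1,2$.

The two strings agree on acceptance. The transitions of $B_iV$ are those
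listed in $\Lambda_i$, with $\delta B_jV$ in place of $\delta x_j$. For
$l<k$, the induction hypothesis gives $\delta x_j\sim_l\delta B_jV$, and $P$
is contained in $\sim_l$. Hence $x_i\sim_{l+1}B_iV$.

It follows that
$\gamma_1x_1\sim_k\gamma_1B_1V\sim_k\gamma_2B_2V\sim_k\gamma_2x_2$.
\end{proof}

\medskip
\noindent\textsc{The game with bound $n$.}
A position is a pair of states of length at most $n$. Each round goes as
follows.
\begin{enumerate}[(a)]
\item If exactly one of the two states is accepting, Refuter wins.
\item Prover may present a decomposition. Refuter then selects one of its
pairs as the next position.
\item If she presents none, Refuter selects a transition of either state, and
Prover answers with a transition of the other state with the same action. The
targets form the next position. Refuter wins if she has no answer or if a
target is longer than $n$. Prover wins if he has no transition to select.
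\end{enumerate}
Infinite plays are won by Prover. This is a safety game on a finite
computable graph, so its winner can be computed.

\begin{lem}[Soundness]\label{lem:sound}
If $\alpha\not\sim\beta$, then Refuter wins from $(\alpha,\beta)$, whatever
the bound.
\end{lem}

\begin{proof}
The \emph{level} of a nonbisimilar pair is the largest $k$ for which it lies
in $\sim_k$. In (b), Prop.~\ref{prop:sound} lets Refuter select a pair of no
larger level, and that pair has smaller weight. In (c) he can select a
transition all of whose answers decrease the level. The level and the weight
thus decrease lexicographically until he wins.
\end{proof}

\subsection{Completeness of the game}\label{sub:complete}

We now fix
\[
K=c+\max\{h,\,D(M+1)\}.
\]
This is not circular, since $D$ does not depend on $K$.

A state is \emph{reduced} if it has length $0$, or if it is of the form $Xs$
with $X\in\N$, where $\rk(s)=|s|$ and every variable of $\N$ in $Xs$, except
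possibly the last, is normed. A suffix of a shortest representative is again
a shortest representative. Hence every proper suffix $x$ of a reduced state
has $\rk(x)=|x|$, and these suffixes are pairwise nonbisimilar.

The next lemma cuts two long bisimilar states at corresponding places. The
cut lies deeper than $K$, yet the strings that relate the two remainders have
length at most $h$. We prove it in Subsection~\ref{sub:cut}.

\begin{lem}\label{lem:cut}
There are $d$ and $n$ such that any two bisimilar reduced states longer than
$n$ can be written, in one of the two orders, as $\gamma_1x_1$ and
$\gamma_2x_2$, where $K<|\gamma_1|,|\gamma_2|\le d$ and
\[
tx_1\sim\gamma x_2
\quad\text{for some $t,\gamma\in\N^*$ with $t$ accepting and
$|t|,|\gamma|\le h$.}
\]
\end{lem}

At such a cut, the remainders can be replaced by a frame.

\begin{lem}\label{lem:transfer}
For each $d$ there is $n$ with the following property. Let $x_1,x_2$ have
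rank above $n$, and let $tx_1\sim\gamma x_2$ with $t$ accepting and
$|t|,|\gamma|\le h$. Suppose that $\gamma_1x_1\sim\gamma_2x_2$ and
$|\gamma_1|,|\gamma_2|\le d$. Then $\gamma_1B_1\sim\gamma_2B_2$ for some
frame $(B_1,B_2)$. This frame has a certificate for $x_1,x_2$ that consists
of bisimilar pairs of states of length at most $K+\max\{|x_1|,|x_2|\}$.
\end{lem}

\begin{proof}
Call a move \emph{short} if it equals $(a,[\delta x_j])$ for some
$j\in\{1,2\}$ and $\delta\in\N^*$ with $|\delta|\le K$. Let $z$ be the set of
moves of $x_2$ that are not short. We take the frame in which
$B_i\gt{a}\delta B_j$, for $|\delta|\le K$, is a rule exactly when
$(a,[\delta x_j])$ is a move of $x_i$, and in which $B_1$ is accepting
exactly when $\gamma$ is.

The own moves of $tx_1$ and of $\gamma x_2$ are short, because $h+c\le K$. So
$x_1$ and $\gamma x_2$ have the same non-short moves. These form the set $z$
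if $\gamma$ is accepting, and there are none otherwise. Also, $x_1$ is
accepting if and only if both $\gamma$ and $x_2$ are. We obtain the required
certificate by letting $Z$ consist of the transitions of $x_2$ that give
moves in $z$, and pairing bisimilar targets. Moreover, for every $u\in\N^*$:
\begin{quote}
$(*)$ The moves of $ux_i$ are the moves $(a,[u'x_l])$ with
$uB_i\gt{a}u'B_l$, together with $z$ if $uB_i$ is accepting.
\end{quote}

There are finitely many frames and finitely many strings of length at most
$d$. Hence there is a number $k$, depending only on $\G$ and $d$, such that
$\gamma_1B_1\sim_k\gamma_2B_2$ implies $\gamma_1B_1\sim\gamma_2B_2$. Put
$L=\max\{d,K\}+c(k+1)$, which bounds the lengths of the states reached from
$\gamma_1B_1$ or $\gamma_2B_2$ by at most $k+1$ transitions. We choose $n$ at
least as large as the numbers given by Prop.~\ref{prop:finite}(2) for $L$ and
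by Lemma~\ref{lem:return} for $M+1$.

Call $(uB_i,vB_j)$ \emph{true} if $ux_i\sim vx_j$. The pair
$(\gamma_1B_1,\gamma_2B_2)$ is true. We show that every true pair reached
from it in at most $k$ rounds is supported by the true pairs. This gives
$\gamma_1B_1\sim_k\gamma_2B_2$, as required. Let $(uB_i,vB_j)$ be such a
pair.

\emph{Acceptance.} Suppose that $uB_i$ is accepting and $vB_j$ is not. Each
move in $z$ is a move of $ux_i$, and hence of $vx_j$. By $(*)$ it has the
form $(a,[v'x_l])$ with $|v'|\le L$. Every move of $x_1$ or $x_2$ is short or
lies in $z$, so Prop.~\ref{prop:finite}(2) contradicts the choice of $n$. The
opposite case is symmetric.

\emph{Transitions.} Let $uB_i\gt{a}u'B_l$. Then $\mu=(a,[u'x_l])$ is a move
of $vx_j$. By $(*)$, some transition of $vB_j$ matches it and gives a true
pair, unless $vB_j$ is accepting and $\mu\in z$. We exclude this case.

In this case $uB_i$ is accepting too, so $\mu$ is a move of $x_i$. Since
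$\mu$ is not short, the transition does not use a rule of $B_i$. Hence $l=i$
and $u'=\rho t'$, where $\rho$ is a right-hand side and $t'$ is accepting.
The string $\rho$ is normed, as otherwise $\mu=(a,[\rho x_i])$ would be
short.

Choose $t_0$ irredundant over $x_i$ with $t_0x_i\sim t'x_i$. Then $x_i$
reaches $\rho t_0x_i$ in one step. Within $M$ further steps it reaches a
state that has all moves of $t_0x_i$. Lemma~\ref{lem:return} gives
$|t_0|\le D(M+1)$, so $|\rho t_0|\le K$. Thus $\mu=(a,[\rho t_0x_i])$ is
short, a contradiction. Transitions of $vB_j$ are treated in the same way.
\end{proof}

\begin{lem}\label{lem:decomp}
There is $n_0$ such that every bisimilar pair containing a state longer than
$n_0$ has a bisimilar decomposition.
\end{lem}

\begin{proof}
Let $\alpha\sim\beta$. If one of the two states is not reduced, we use form
(i) to drop the part after an unnormed variable, or form (ii) to replace a
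proper suffix by a shorter bisimilar state. So assume that both are reduced.

Take $d$ from Lemma~\ref{lem:cut}, and let $n_1$ exceed the thresholds of
Lemmas~\ref{lem:cut} and~\ref{lem:transfer} by more than $d$. If both states
are longer than $n_1$, then $\rk(x_i)=|x_i|>n_1-d$ at the cut, and the two
lemmas give a set of bisimilar pairs of form (iii). All its states are
shorter than $\max\{|\alpha|,|\beta|\}$, because $|x_i|\ge1$ and
$|\gamma_i|>K$. It is therefore a decomposition.

Suppose finally that $|\beta|\le n_1$ and $\alpha=Xs$ with $|s|\ge1$. Then
$X$ is normed and $\rk(Xs)\le n_1$, so Prop.~\ref{prop:finite}(1) bounds
$\rk(s)=|s|$. For large $n_0$ this case does not occur.
\end{proof}

\begin{lem}[Completeness]\label{lem:complete}
If $\alpha\sim\beta$, then Prover wins from $(\alpha,\beta)$ for some bound.
\end{lem}

\begin{proof}
Take the bound $\max\{|\alpha|,|\beta|,n_0+c,K\}$. Prover presents a
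bisimilar decomposition whenever a state is longer than $n_0$. Otherwise she
answers Refuter's transition so as to preserve bisimilarity, and the new
states have length at most $\max\{n_0+c,K\}$.
\end{proof}

Theorem~\ref{thm:main} follows. Given $\alpha,\beta\in\N^*$, we go through
the numbers $n\ge\max\{|\alpha|,|\beta|\}$. We answer ``no'' if
$\alpha\not\sim_n\beta$, and ``yes'' if Prover wins from
$(\alpha\one,\beta\one)$ with bound $n$. By Prop.~\ref{prop:basic}(1) and
Lemmas~\ref{lem:sound} and~\ref{lem:complete}, an answer is eventually given
and it is correct.

\subsection{Proof of Lemma~\ref{lem:cut}}\label{sub:cut}

We use the constants
\begin{gather*}
L_1=M+1+r(h+r+2),\qquad E=D(L_1)+2,\qquad J=E(M+1)K,\\
I=J+rh+1,\qquad d=\max\{I+r+1,\ J+E\}.
\end{gather*}
Let $\alpha=A_1A_2\cdots$ and $\beta=A'_1A'_2\cdots$ be bisimilar reduced
states longer than $n$. Let $\alpha_i$ and $\beta_j$ be the suffixes that
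remain after removing $i$ and $j$ variables, respectively.

For $1\le i\le d$, the ranks of $\alpha_i$ and $\beta_i$ exceed $n-d$. Below
we finitely often need some rank to be \emph{large}, that is, above a number
depending only on $\G$. Each time this follows by taking $n$ large enough.

\subsubsection*{A slow descent}

We construct a path from $\alpha$ through states $\gamma\alpha_i$, starting
with $\gamma=\eps$ and $i=0$.
\begin{itemize}
\item If $\gamma$ is not accepting, we take the next step of a shortest path
from $\gamma$ to an accepting string.
\item If $\gamma$ is accepting and $i<I$, we take the least $i'>i$ such that
$A_{i'}$ has a rule with a normed right-hand side $\rho$, and go to
$\rho\alpha_{i'}$.
\item If $\gamma$ is accepting and $i\ge I$, we stop.
\end{itemize}
In the second case the skipped variables are normed and have no rule with a
normed right-hand side, so they are accepting. Those other than $A_1$ form an
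irredundant string whose new moves all come from unnormed right-hand sides.
There are thus at most $r$ of them. Hence $i'$ exists and $i'\le i+r+2$.

Along the path we have $i\le I+r+1$ and $|\gamma|\le h$, and $\gamma$ reaches
an accepting string within $M$ steps. After $k$ steps we have
$i\ge k/(M+1)$. By Prop.~\ref{prop:finite}(1), all states after the first
have large rank.

Fix a matching path from $\beta$ through bisimilar states. It uses no rule of
a bottom, since that would lead to a state of rank at most $K$. We write its
states as $\eta\beta_j$, starting with $\eta=\eps$ and $j=0$. Each step
either rewrites $\eta$ or is an \emph{entering step}
$\eta\beta_j\to\rho\beta_{j'}$, which applies a rule of $A'_{j'}$ for some
$j'>j$.

\subsubsection*{Entering steps are short}

We claim that $j'\le j+E$ in every entering step. Assume $j'>j+2$, and put
$t=A'_{j+2}\cdots A'_{j'-1}$ and $x=\beta_{j'-1}$. Then $t$ is irredundant
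over $x$, and $\eta\beta_j$ has all moves of $tx$.

Let $\gamma\alpha_i\to\gamma'\alpha_{i'}$ be the corresponding step of the
descent. Since $|\gamma A_{i+1}\cdots A_{i'}|\le h+r+2$, all but at most
$L_1$ moves of $\gamma\alpha_i$ are moves of $\alpha_{i'}$. As
$\gamma\alpha_i\sim\eta\beta_j$, the same holds for the moves of $tx$.

Now $x$ has the successor $\rho\beta_{j'}\sim\gamma'\alpha_{i'}$. So $x$ has
large rank by~\eqref{eq:rank}, and within $M+1$ steps it reaches a state that
has all moves of $\alpha_{i'}$. Lemma~\ref{lem:return} gives $|t|\le D(L_1)$,
which is the claim.

\subsubsection*{Case 1: $j$ exceeds $J$}

Suppose this first happens in step $k$, which is an entering step. Then
$\gamma\alpha_i\sim\rho\beta_j$ with $K\le J<j\le J+E$. From $Ek\ge j>J$ we
get $k>(M+1)K$, and hence $i>K$.

Follow a shortest path from $\gamma$ to an accepting string, and match it
from $\rho\beta_j$. Stop as soon as the string in front of $\alpha_i$ or the
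string in front of $\beta_j$ is accepting. Until then neither $\alpha_i$ nor
$\beta_j$ can be used. At most $M$ steps are taken, so both strings have
length at most $h$. This is the required cut. We let $x_1$ be $\alpha_i$ or
$\beta_j$, choosing one that is preceded by an accepting string, and let
$x_2$ be the other.

The same argument applies if Case 1 occurs for the slow descent from $\beta$.

\subsubsection*{Case 2: Case 1 occurs for neither descent}

Let $tx$ and $t'y$ be the final states of the descents from $\alpha$ and
$\beta$. Here $t,t'$ are accepting strings of length at most $h$, and
$x=\alpha_i$, $y=\beta_l$ with $I\le i,l\le d$. The matching paths give
\[
tx\sim uy,\qquad t'y\sim vx,
\]
where $u$ ends with $A'_{J+1}\cdots A'_l$ and $v$ ends with
$A_{J+1}\cdots A_i$. The descents have at most $(M+1)d$ steps, so $|u|$ and
$|v|$ are bounded in terms of $\G$.

If $u$ is accepting, then $A'_{J+1}\cdots A'_l$ is irredundant over $y$ and
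has length at least $rh+1$. Hence
\[
\deg(x)+rh\ \ge\ \deg(tx)\ =\ \deg(uy)\ \ge\ \deg(y)+rh+1,
\]
so $\deg(x)>\deg(y)$. Likewise, if $v$ is accepting then $\deg(y)>\deg(x)$.
So one of them, say $u$, is not accepting.

Then every move of $x$ is an own move of $uy$. Every move of $y$ is an own
move of $vx$ or a move of $x$. Prop.~\ref{prop:finite}(2) bounds the rank of
$x$, but this rank is large. Case 2 is therefore impossible. \qed

\section{Weak bisimilarity in silently finite BPA systems}\label{sec:weak}

Let $\G$ now be a BPA system, so $\F=\emptyset$, with a distinguished silent
action $\tau$. We write $\alpha\wt{\tau}\beta$ if zero or more
$\tau$-transitions lead from $\alpha$ to $\beta$. For a visible action $a$,
the relation $\wt{a}$ is the composition of $\wt{\tau}$, $\gt{a}$ and
$\wt{\tau}$. \emph{Weak bisimilarity} is bisimilarity with respect to these
relations, with no condition on acceptance.

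The system is \emph{silently finite} if each variable has finitely many
$\wt{\tau}$-successors. This holds if there is no infinite $\tau$-path, and
also if all $\tau$-rules have right-hand sides of length at most one.

\begin{thm}\label{thm:weak}
Weak bisimilarity is decidable for silently finite BPA systems.
\end{thm}

We follow Section~\ref{sec:proof}. The new difficulty is that a weak step can
erase a variable visibly and then continue silently behind it. On the other
hand, suffixes are now themselves reachable, so a frame needs only one
variable.

\smallskip
\noindent\emph{Convention.}
In this section a \emph{step} is a $\Longrightarrow$-transition, and
successors and moves refer to steps. A string $\alpha$ is \emph{accepting} if
$\alpha\wt{\tau}\eps$. The relations $\approx_k$ and $\approx$ are defined
from these notions as $\sim_k$ and $\sim$ were, and classes are
$\approx$-classes. The \emph{norm} $\|\gamma\|$ is the least number of
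visible actions on a path from $\gamma$ to $\eps$. It is infinite if there is
no such path, that is, if $\gamma$ is unnormed.

\smallskip
If $U$ is a fresh variable without rules, then $\alpha$ and $\beta$ are
weakly bisimilar if and only if $\alpha U\approx\beta U$. So it suffices to
decide $\approx$.

Each string has a finite computable set of steps, and Prop.~\ref{prop:basic}
holds for $\approx$. The only new case, in part (2), is a step of
$\alpha\beta$ composed of $\alpha\wt{a}\eps$ and a silent step of $\beta$. If
$k\ge2$, then $\alpha'$ has an $a$-step to an accepting string, hence to
$\eps$, and $\beta'$ matches the silent step. If $k=1$, any $a$-step of
$\alpha'$ is an answer.

Two states that silently reach each other's classes have the same moves and
agree on acceptance, so they are equivalent. We refer to this as
\emph{stuttering}. It shows that an accepting string can again be made
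irredundant by deleting variables from right to left.

We redefine the constants. Each variable has at most $r$ successors, all of
length at most $c$. Each normed variable, and each normed successor of a
variable, can be erased by at most $M\ge1$ single transitions. With
$h=c(M+1)$ and $C(L)$ given by the same formulas as before, we put
\[
D'(L)=L+C(L+2),\qquad K=\max\{2h,\ c+2D'(M+2)+1\}.
\]

A \emph{bottom} is now a fresh variable $B$ with the rule $B\gt{\tau}\eps$
and any set of rules $B\gt{a}\delta B$, where $\delta\in\N^*$ and
$|\delta|\le K$. We add one copy of each, and the system remains silently
finite. The bottom with no further rule is $\one$. States are $\eps$ and the
strings $\alpha B$. Length, rank, weight and reducedness are defined as
before.

Let $K'\ge K$ bound the lengths of successors of bottoms. A step either
replaces a prefix by a string of length at most $c$, or leads to a state of
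length at most $K'$. Thus~\eqref{eq:rank} and Prop.~\ref{prop:cluster} hold
with $K'$ in place of $K$. If $\gamma$ is normed, then $\gamma x$ reaches
$x$, so~\eqref{eq:rank} also takes the place of Prop.~\ref{prop:finite}(1).

\begin{prop}\label{prop:weak}
For each $L$ there is $n$ such that the following hold whenever $\rk(x)>n$.
\begin{enumerate}[\rm(1)]
\item If $ux\approx vx$ with $u,v\in\N^*$ and $|u|,|v|\le L$, then
$\|u\|=\|v\|$.
\item Let $t$ be irredundant over $x$. Suppose that $x$ reaches within $L$
steps a state whose successors include all but at most $L$ of the classes
$[t'x]$, where $t'$ is a suffix of $t$. Then $|t|\le D'(L)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose $\|u\|<\|v\|$, and erase $u$ using $\|u\|\le ML$ visible actions.
The matching path cannot erase $v$. Hence $x\approx\delta x$, where
$\|\delta\|\ge1$ and $|\delta|$ is bounded in terms of $L$. Then
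$x\approx\delta^{k+1}x\approx_k\delta^{k+1}\one$ for all $k$, because each
step contains at most one visible action. So $\delta$ determines $[x]$, and
$\rk(x)$ is bounded.

(2) Otherwise more than $C(L+2)$ of these classes are successors of that
state. Each reaches $x$ in one step, so they reach each other within $L+2$
steps. Prop.~\ref{prop:cluster} and~\eqref{eq:rank} bound $\rk(x)$.
\end{proof}

In Definition~\ref{def:decomp} we replace form (iii) by the following.
\begin{enumerate}
\item[(iii$'$)] For $\alpha=\gamma_1x$, $\beta=\gamma_2y$, a string
$\gamma\in\N^*$ and a bottom $B$, take the pairs $(x,\gamma y)$ and
$(\gamma_1\gamma B,\gamma_2B)$, and for each rule $B\gt{b}\delta B$ one pair
$(y',\delta y)$ with $y\wt{b}y'$.
\end{enumerate}

\begin{lem}\label{lem:weaksound}
If the pairs in {\rm(iii$'$)} lie in $\approx_k$, then
$\alpha\approx_k\beta$.
\end{lem}

\begin{proof}
Assume $k\ge1$. It suffices to prove $By\approx_k y$, since then
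\[
\gamma_1x\approx_k\gamma_1\gamma y\approx_k\gamma_1\gamma By
\approx_k\gamma_2By\approx_k\gamma_2y .
\]
We first show that for each step $By\wt{a}s$ there is a step $y\wt{a}s'$ such
that either $s'\approx_{k-1}s$, or $s=\delta'By$ and
$s'\approx_{k-1}\delta'y$. We use induction on the length of the underlying
path. The claim is clear if the path is empty or starts with
$B\gt{\tau}\eps$.

Suppose the path starts with $By\gt{b}\delta By$, and take the corresponding
pair $(y',\delta y)$. If the path never erases $\delta$, then $s=\delta'By$,
and the rest of the path gives a step from $\delta y$ to $\delta'y$. If it
does erase $\delta$, the induction hypothesis applies to the part after the
return to $By$ and gives a step from $y$ to a suitable state $s''$. Together
with the erasure of $\delta$ this forms a single step from $\delta y$ to
$s''$. In both cases $y'$ matches the step of $\delta y$ up to
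$\approx_{k-1}$, and we prefix the answer with $y\wt{b}y'$.

Conversely, every step of $y$ is a step of $By$, and the two strings agree on
acceptance. Induction on $l\le k$ now gives $By\approx_l y$, using
$\delta'By\approx_{l-1}\delta'y$.
\end{proof}

\begin{lem}\label{lem:weakcut}
There are $d$ and $n$ such that any two equivalent reduced states longer than
$n$ can be written, in one of the two orders, as $\gamma_1x$ and $\gamma_2y$,
where $K<|\gamma_1|,|\gamma_2|\le d$ and $x\approx\gamma y$ for some
$\gamma\in\N^*$ with $|\gamma|\le K$.
\end{lem}

\begin{proof}
We use the notation of Subsection~\ref{sub:cut}, now with
\[
L_1=M+1+r(h+1),\quad E=2D'(L_1)+3,\quad J=EMK,\quad I=J+1,\quad d=J+E.
\]
The descent erases $A_1,\dots,A_I$ one after another along shortest paths,
taking one transition per step. Its states $\gamma\alpha_i$ satisfy
$|\gamma|\le h$, and $\gamma$ can be erased by at most $M$ transitions. After
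$k$ steps we have $i\ge k/M$. All states after the first have large rank. In
the matching path, an entering step $\eta\beta_j\Longrightarrow\rho\beta_{j'}$
is one that rewrites a variable of $\beta_j$. Here $A'_{j'}$ is the last such
variable, and $\rho$ is one of its successors.

We claim again that $j'\le j+E$. The step erases $A'_{j+2}\cdots A'_{j'-1}$,
so this string consists of two accepting factors and at most one other
variable. Let $t$ be one of these factors, and let $x$ be the suffix of
$\beta$ that follows it. The path underlying the step passes through $t'x$
for all suffixes $t'$ of $t$. These states are therefore successors of
$\eta\beta_j$, and $\rho\beta_{j'}$ is a successor of $x$.

Let $\gamma\alpha_i\to\gamma'\alpha_{i'}$ be the corresponding step of the
descent. All but at most $r(h+1)$ successors of $\gamma\alpha_i$ are
successors of $\alpha_{i'}$. The state $x$ has large rank, and it reaches
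$\alpha_{i'}$ within $M+1$ steps. Prop.~\ref{prop:weak}(2) gives
$|t|\le D'(L_1)$, and the claim follows.

Suppose that $j$ exceeds $J$. When this first happens we have
$\gamma\alpha_i\approx\rho\beta_j$ with $K<i,j\le d$. Erase $\gamma$ using
$\|\gamma\|$ visible actions, which takes at most $M$ steps. If the matching
path does not use $\beta_j$, then $\alpha_i\approx\gamma'\beta_j$ with
$|\gamma'|\le2h$, and we are done.

Otherwise $\|\rho\|\le\|\gamma\|$, and we erase $\rho$ in the same way. If
the matching path does not use $\alpha_i$, then
$\beta_j\approx\gamma'\alpha_i$ with $|\gamma'|\le2h$. If it does, then
$\|\rho\|=\|\gamma\|$, so both matching paths spend all their visible actions
before reaching $\beta_j$ and $\alpha_i$. These two states then silently
reach each other's classes, and $\alpha_i\approx\beta_j$ by stuttering.

The same applies to the descent from $\beta$. If the index exceeds $J$ in
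neither matching path, then $\alpha_I\approx u\beta_I$ and
$\beta_I\approx v\alpha_I$, where $u$ ends with $A'_I$ and $|u|,|v|$ are
bounded. So $\alpha_I\approx uv\alpha_I$, and $uv$ is accepting by
Prop.~\ref{prop:weak}(1). Stuttering gives $\beta_{I-1}\approx\beta_I$, which
is impossible because $\beta$ is reduced.
\end{proof}

\begin{lem}\label{lem:weaktransfer}
For each $m$ there is $n$ with the following property. Let $\rk(y)>n$, and
let $B$ be the bottom that has the rule $B\gt{b}\delta B$, for
$|\delta|\le K$, exactly when $(b,[\delta y])$ is a move of $y$. Then
$uy\approx vy$ implies $uB\approx vB$, for all $u,v\in\N^*$ of length at most
$m$.
\end{lem}

\begin{proof}
We use the usual weak bisimulation game. Attacker plays a single transition
on either side, and Defender answers with a step on the other side. She loses
if she has no answer, or if one state is $\eps$ and the other is not
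accepting. She always has finitely many answers, so two states are equivalent
if she can survive any finite number of rounds. There are finitely many pairs
$(uB,vB)$ with $|u|,|v|\le m$. Hence it suffices that she survives $k$
rounds, for a number $k$ depending only on $\G$ and $m$.

She keeps the two states identical, or of the form $(uB,vB)$ with
$uy\approx vy$. During $k$ rounds the lengths will be bounded in terms of $m$
and $k$, so for large $n$ Prop.~\ref{prop:weak}(1) gives $\|u\|=\|v\|$. Let
Attacker move from $uB$. If $u=\eps$, she silently erases $v$ and copies his
transition.

Otherwise his transition is $uB\gt{a}\rho u'B$, where $u=Xu'$ and
$X\gt{a}\rho$ is a rule. Choose a step $vy\wt{a}s$ with $s\approx\rho u'y$.
If this step does not use $y$, she copies it. Otherwise it erases $v$ and
ends with a step $y\wt{b}s$, where $b\in\{a,\tau\}$. In this case
$\|u'\|\le\|u\|=\|v\|\le1$.

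It is enough to find $\delta$ with $|\delta|\le K$ and
$\delta y\approx\rho u'y$. Indeed, $B\gt{b}\delta B$ is then a rule, and she
answers $vB\wt{a}\delta B$. If $\rho$ is unnormed, we take $\delta=\rho$.

Let $\rho$ be normed. By deleting variables from $u'$ we get
$u'y\approx t_1At_2y$, where $A$ is empty or a variable of norm one, $t_2$ is
irredundant over $y$, and $t_1$ is irredundant over $At_2y$. The state $y$
reaches $t_1At_2y$ within $M+1$ steps, through $s$. The state $At_2y$ reaches
$y$ in one step, so it also has large rank. Every state obtained from
$t_1At_2y$ by removing a prefix of $t_1At_2$ is a successor of it.
Prop.~\ref{prop:weak}(2), applied to $y$ and to $At_2y$, gives
$|t_1|,|t_2|\le D'(M+2)$. We can take $\delta=\rho t_1At_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We play the game of Subsection~\ref{sub:game} with steps in place of
transitions and with (iii$'$) in place of (iii). It is sound by
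Lemma~\ref{lem:weaksound} and the argument for Lemma~\ref{lem:sound}.

For two sufficiently long equivalent reduced states,
Lemma~\ref{lem:weakcut} gives a cut with $\gamma_1\gamma y\approx\gamma_2y$.
Lemma~\ref{lem:weaktransfer}, with $m=d+K$, then gives a set of equivalent
pairs of form (iii$'$). Since $|\gamma_2|>K\ge c$ and $y$ is long, all its
states are shorter than the longer of the two given states. So it is a
decomposition. The other cases in the proof of Lemma~\ref{lem:decomp} are
unchanged. Lemma~\ref{lem:complete} follows with $K'$ in place of $K$, and so
does the decision procedure.
\end{proof}

\section{Additional remarks}\label{sec:remarks}

The frames are computed from the system, but the bound that Prover needs is
found only by search. Two parts of the proof give no estimate for it. One is
the choice of $k$ in Lemmas~\ref{lem:transfer} and~\ref{lem:weaktransfer}.
The other is the passage from finitely many classes to a bound on their
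ranks. For BPA, Jan\v{c}ar~\cite{Jancar} replaces the corresponding
compactness argument by an explicit one, and a similar analysis might give an
elementary bound here. Both of our problems inherit Kiefer's
\textsc{ExpTime} lower bound~\cite{Kiefer}.

Prop.~\ref{prop:cluster} needs a bound on how much one step can lengthen a
string. The method therefore does not cover unguarded TSP specifications, or
BPA systems that can grow silently without bound. Nor can
Theorem~\ref{thm:weak} be extended to processes with control states, since
weak bisimilarity of pushdown processes is undecidable even when all silent
transitions pop~\cite{JS}.

\begin{thebibliography}{99}

\bibitem{BBR}
J.~C.~M. Baeten, T.~Basten, and M.~A. Reniers.
\emph{Process Algebra: Equational Theories of Communicating Processes}.
Cambridge University Press, 2010.

\bibitem{BBK}
J.~C.~M. Baeten, J.~A. Bergstra, and J.~W. Klop.
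Decidability of bisimulation equivalence for processes generating
context-free languages. \emph{J. ACM}, 40(3), 1993.

\bibitem{BCLT}
J.~C.~M. Baeten, P.~J.~L. Cuijpers, B.~Luttik, and P.~J.~A. van Tilburg.
A process-theoretic look at automata. In \emph{FSEN 2009}. Springer, 2010.

\bibitem{BCT}
J.~C.~M. Baeten, P.~J.~L. Cuijpers, and P.~J.~A. van Tilburg.
A context-free process as a pushdown automaton.
In \emph{CONCUR 2008}. Springer, 2008.

\bibitem{BLB}
A.~Belder, B.~Luttik, and J.~C.~M. Baeten.
Sequencing and intermediate acceptance: axiomatisation and decidability of
bisimilarity. In \emph{CALCO 2019}, LIPIcs, 2019.

\bibitem{BCS}
O.~Burkart, D.~Caucal, and B.~Steffen.
An elementary bisimulation decision procedure for arbitrary context-free
processes. In \emph{MFCS 1995}. Springer, 1995.

\bibitem{CHS}
S.~Christensen, H.~H\"uttel, and C.~Stirling.
Bisimulation equivalence is decidable for all context-free processes.
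\emph{Inf. Comput.}, 121(2), 1995. Conference version in \emph{CONCUR 1992}.

\bibitem{CJ}
W.~Czerwi\'nski and P.~Jan\v{c}ar.
Branching bisimilarity of normed BPA processes is in NEXPTIME.
In \emph{LICS 2015}. IEEE, 2015.

\bibitem{Fu}
Y.~Fu.
Checking equality and regularity for normed BPA with silent moves.
In \emph{ICALP 2013}. Springer, 2013.

\bibitem{Hirshfeld}
Y.~Hirshfeld.
Bisimulation trees and the decidability of weak bisimulations.
In \emph{INFINITY 1996}, Electron. Notes Theor. Comput. Sci. 5.

\bibitem{Jancar}
P.~Jan\v{c}ar.
Bisimilarity on Basic Process Algebra is in 2-ExpTime (an explicit proof).
\emph{Log. Methods Comput. Sci.}, 9(1:10), 2013.

\bibitem{JS}
P.~Jan\v{c}ar and J.~Srba.
Undecidability of bisimilarity by Defender's forcing.
\emph{J. ACM}, 55(1), 2008.

\bibitem{Kiefer}
S.~Kiefer.
BPA bisimilarity is EXPTIME-hard. \emph{Inf. Process. Lett.}, 113(4), 2013.

\bibitem{Sen}
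G.~S\'enizergues.
The bisimulation problem for equational graphs of finite out-degree.
\emph{SIAM J. Comput.}, 34(5), 2005.

\bibitem{Stirling}
C.~Stirling.
Decidability of bisimulation equivalence for normed pushdown processes.
\emph{Theor. Comput. Sci.}, 195(2), 1998.

\bibitem{Tilburg}
P.~J.~A. van Tilburg.
\emph{From Computability to Executability: A Process-Theoretic View on
Automata Theory}. PhD thesis, Eindhoven University of Technology, 2011.

\end{thebibliography}

\end{document}
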